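\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\vg}{{\mathbf g}}
\newcommand{\vh}{{\mathbf h}}
\newcommand{\vr}{{\mathbf r}}
\newcommand{\vs}{{\mathbf s}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\newcommand{\innerp}[1]{\langle #1 \rangle}
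\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Sparse phase retrieval when the central limit theorem fails]{Optimal sparse phase retrieval in polynomial time when the central limit theorem fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse phase retrieval asks for a $k$-sparse signal $\vx_0\in\C^d$ given the intensities $\abs{\innerp{\va_i,\vx_0}}^2$, $i=1,\ldots,m$. For Gaussian measurement vectors, $m=O(k\log(ed/k))$ intensities determine the signal stably, but the known polynomial-time methods need about $k^2$ of them for a general signal. We show that this gap is tied to the central limit theorem. Suppose that the entries of the $\va_i$ are independent copies of a symmetric variable attracted to a non-Gaussian stable law, for example a Cauchy variable. Then a polynomial-time algorithm recovers all $k$-sparse signals from the optimal number $O(k\log(ed/k))$ of intensities. It is stable under arbitrary noise and tolerates a constant fraction of outliers. For a suitable fixed law of unit variance, the same algorithm loses only powers of $\log k$. Conversely, an efficient algorithm that tolerates a constant noise level for any one law of finite variance yields an efficient algorithm for Gaussian measurements, at the cost of a constant factor in $k$ and $d$.
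\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Let $\FF\in\{\R,\C\}$, and let $\va_1,\ldots,\va_m\in\FF^d$ be known. Write
\[
\A(\vx):=(\abs{\innerp{\va_1,\vx}}^2,\ldots,\abs{\innerp{\va_m,\vx}}^2),\qquad \innerp{\va,\vx}:=\va^*\vx .
\]
In phase retrieval one observes $\vb=\A(\vx_0)+\vw$, where $\vw\in\R^m$ is unknown noise, and estimates $\vx_0\in\FF^d$ up to a global phase. Since $\abs{\innerp{\va,\vx_0}}^2=\va^*(\vx_0\vx_0^*)\va$, the data are linear in the matrix $\vx_0\vx_0^*$. This is the basis of PhaseLift \cite{CSV} and of its nonconvex variant PhaseLiftOff \cite{YinXin}. For Gaussian $\va_i$, semidefinite programming recovers $\vx_0$ stably from $m=O(d)$ measurements \cite{CL}, even if a constant fraction of them is corrupted \cite{Hand}. So for unstructured signals the optimal order of $m$ is attained in polynomial time.

\subsection{Sparse phase retrieval}
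Now let $\vx_0$ belong to the set $\Sigma_k$ of vectors with at most $k$ nonzero entries. Then $m=O(k\log(ed/k))$ Gaussian measurements suffice for stable recovery \cite{EM,VX,XiaXu}. Xia and Xu \cite{SPLO} proved such a guarantee for the global minimizer of the Sparse PhaseLiftOff model
\[
\min_{X\succeq0}\ \lambda({\rm Tr}(X)-\|X\|_F)+\mu\|X\|_1+\frac12\sum_{i=1}^m(\va_i^*X\va_i-b_i)^2 .
\]
The guarantee for their algorithm, however, concerns only stationary points. This leaves the following question.
\begin{quote}
\emph{Can a polynomial-time algorithm recover every $k$-sparse signal stably from $O(k\log(ed/k))$ measurement vectors with independent, identically distributed entries?}
\end{quote}

For Gaussian entries the evidence is negative. The lifted convex relaxations need about $k^2$ measurements when $k^2\le d$ \cite{LV,OJFEH}. The guarantees for thresholded gradient methods ask for $m$ of order $k^2\log d$ \cite{CLM,SPARTA}, and they improve only when a few entries of the signal dominate \cite{WR,XZW}. The recent instance optimal algorithm of \cite{CM} uses, up to logarithms, $k^2$ measurements for a fixed signal and $k^3$ for all signals at once. A barrier at $k^2$ was conjectured in \cite{CLM}. It is supported by low-degree bounds for noiseless data \cite{AV} and by average-case reductions at low signal-to-noise ratio \cite{BB,LBP}.

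The barrier can be avoided by designing the measurement matrix. One may use the product of a phase retrieval matrix and a compressed sensing matrix, which gives stable and efficient recovery at the optimal rate \cite{IVW,BR}. One may also use sparse-graph codes or hashing \cite{PYLR,Nakos}. The earlier result closest to ours is due to Jaganathan, Oymak and Hassibi \cite{JOH}. They draw independent entries from a sparse law tuned to $k$, and recover a fixed, exactly sparse signal from $O(k\log d)$ exact intensities. Heavy-tailed measurement vectors have been studied for low-rank recovery without sparsity \cite{HL}. We know of no law of the entries for which the question above had been answered positively.

\subsection{Our contribution}
We answer the question positively for every symmetric law attracted to a non-Gaussian stable law. We also show that a positive answer for any symmetric law of finite variance would break the Gaussian barrier. We do not settle the Gaussian case itself.

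Throughout, the entries of $\va_1,\ldots,\va_m$ are independent copies of a random variable $\xi\in\FF$. We assume that $\PP(\xi=0)=0$ and that $\xi$ is \emph{symmetric}, meaning that $\omega\xi$ has the law of $\xi$ for every $\omega\in\FF$ with $\abs\omega=1$. Set
\begin{equation}\label{eq:gauge}
\begin{gathered}
\varphi(u):=\E\min\{1,u^2\abs\xi^2\}\quad(u\ge0),\qquad N(\vx):=\sum_{j=1}^d\varphi(\abs{x_j}),\\
\|\vx\|_\xi:=\inf\{t>0:\ N(\vx/t)\le 1/4\}.
\end{gathered}
\end{equation}
The function $\varphi$ is continuous, tends to $1$, and is strictly increasing while it is below $1$. Hence $\varphi^{-1}$ is defined on $[0,1)$. The number $\|\vx\|_\xi$ is the typical size of $\innerp{\va_i,\vx}$. It is comparable to $\|\vx\|_2$ when $\xi$ has finite variance, and to $\|\vx\|_p$ when $\xi$ is $p$-stable. We measure errors by
\[
\dist_\xi(\vx,\vy):=\min_{\omega\in\FF,\ \abs\omega=1}\|\vx-\omega\vy\|_\xi ,
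\]
and define $\dist_2$ in the same way from the Euclidean norm.

\begin{defi}
Let $0<\alpha\le2$, $\Gamma\ge2$ and $s\ge1$. We say that $\xi$ satisfies the jump condition with parameters $(\alpha,\Gamma,s)$ if
\begin{align}
\varphi(\lambda u)&\le\Gamma\lambda^\alpha\varphi(u)&&\text{whenever } 0\le\lambda\le1 \text{ and } \varphi(u)\le1/4,\label{eq:H1}\\
\varphi(u)&\le\Gamma\,\PP(u\abs\xi>1)&&\text{whenever } 1/s\le\varphi(u)\le1/4.\label{eq:H2}
\end{align}
\end{defi}

Condition \eqref{eq:H1} is a mild regularity assumption that makes the tail decay at least polynomially. The essential condition is \eqref{eq:H2}. It says that in a sum of at most $s$ copies of $\xi$, a single term is as large as the typical value of the sum with probability of order at least $1/\Gamma$. It quantifies the failure of the central limit theorem, since $\xi$ is attracted to the Gaussian law exactly when $\PP(u\abs\xi>1)/\varphi(u)\to0$ as $u\to0$ \cite[Section XVII.5]{Feller}.

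For $0<\gamma<1$, let $\|\vw\|_{[\gamma]}$ be the largest $\abs{w_i}$ that remains after the $\lfloor\gamma m\rfloor$ largest ones are deleted. This quantity ignores $\gamma m$ arbitrary outliers, and
\begin{equation}\label{eq:quantile}
\|\vw\|_{[\gamma]}\le(\gamma m)^{-1/q}\|\vw\|_q\qquad(q=1,2).
\end{equation}
Our main result is as follows.

\begin{theo}\label{th:main}
For every $\alpha\in(0,2]$ there is a constant $C_\alpha$ with the following property. Let $\Gamma\ge2$, $\Lambda:=\Gamma^{C_\alpha}$ and $1\le k\le d$. Assume that $\xi$ satisfies the jump condition with parameters $(\alpha,\Gamma,\Lambda k)$, and that
\[
m\ge\Lambda\,k\log(ed/k).
\]
Then the following holds with probability at least $1-e^{-m/\Lambda}$. For all $\vx_0\in\Sigma_k$, all $\vw\in\R^m$ and all $T\ge0$, the output $\vx^T$ of $T$ iterations of Algorithm \ref{alg:main} on $\vb=\A(\vx_0)+\vw$ satisfies
\begin{equation}\label{eq:main}
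\dist_\xi(\vx^T,\vx_0)\le\Lambda\left(2^{-T}\|\vx_0\|_\xi+\min\left\{\frac{\|\vw\|_{[1/\Lambda]}}{\|\vx_0\|_\xi},\ \|\vw\|_{[1/\Lambda]}^{1/2}\right\}\right).
\end{equation}
Each iteration takes time polynomial in $m$ and $d$, and the algorithm uses no information about $\vw$.
\end{theo}

For $\vx_0=0$ the minimum is read as its second entry. We count operations on real numbers. Hermitian eigendecomposition and the evaluation of $\varphi$, $\varphi^{-1}$ and $\|\cdot\|_\xi$ are treated as subroutines.

In the next corollary the law of $\xi$ is fixed, so it does not depend on $k$ or $d$. We write $C_\xi$ for constants that depend only on this law.

\begin{coro}\label{co:main}
\begin{enumerate}[(a)]
\item Assume that $\PP(\abs\xi>t)$ is regularly varying with index $-p$, where $0<p<2$. Equivalently, $\xi$ is attracted to a non-Gaussian stable law. Then Theorem \ref{th:main} applies with $\Lambda=C_\xi$. In particular, if $m\ge C_\xi k\log(ed/k)$, then with probability at least $1-e^{-m/C_\xi}$,
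\[
\limsup_{T\to\infty}\dist_2(\vx^T,\vx_0)\le C_\xi\frac{\|\vw\|_2}{\sqrt m\,\|\vx_0\|_2}\qquad\text{for all }\vx_0\in\Sigma_k\setminus\{0\},\ \vw\in\R^m .
\]
\item Assume that $\E\abs\xi^2=1$ and that $\PP(\abs\xi>t)\ge c/(t\log t)^2$ for some $c>0$ and all $t\ge2$. Then $\|\cdot\|_\xi$ is equivalent to $\|\cdot\|_2$, and Theorem \ref{th:main} applies with $\Lambda\le C_\xi\log^{C}(2k)$, where $C$ is an absolute constant.
\item There is an absolute constant $C$ with the following property. If $0<\epsilon\le1/C$, $\E\abs\xi^2=1$, and $\PP(\abs\xi>t)\ge ct^{-2-\epsilon}$ for some $c>0$ and all $t\ge1$, then Theorem \ref{th:main} applies with $\Lambda\le C_\xi k^{C\epsilon}$.
\end{enumerate}
\end{coro}

Part (a) covers all non-Gaussian symmetric stable laws. It also covers a Gaussian law mixed with an arbitrarily small fixed proportion of a Cauchy law. Laws as in (b) exist because $\int_2^\infty dt/(t\log^2t)<\infty$. Thus the $k^2$ barrier is not a feature of all isotropic measurements with independent entries.

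The number of measurements in (a) cannot be improved by any decoder.

\begin{prop}\label{pr:lower}
Assume \eqref{eq:H1} and let $\Lambda\ge2$. Suppose that with probability at least $1/2$ there is a map $\D:\R^m\to\FF^d$ such that
\[
\dist_\xi(\D(\A(\vx)+\vw),\vx)\le\Lambda\|\vw\|_{[1/\Lambda]}
\]
for all $\vw\in\R^m$ and all $\vx\in\Sigma_k$ with $\|\vx\|_\xi=1$. Then $m\ge ck\log(d/(16k))$, where $c>0$ depends only on $\alpha$, $\Gamma$ and $\Lambda$.
\end{prop}

In parts (b) and (c) the tolerated noise level decreases with $k$. The next theorem shows that this loss cannot be removed without solving the Gaussian problem.

\begin{theo}\label{th:reduction}
Let $q\in\{1,2\}$, and assume that $\E\abs\xi^2=1$ and $\E\abs\xi^{2q}<\infty$. For every $\epsilon>0$ there is an integer $r$, depending only on $\epsilon$ and the law of $\xi$, such that the following holds for all $m,k,d$ and all $\theta,P_0>0$.

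Let $\D$ be an algorithm that receives $m$ measurement vectors in $\FF^{rd}$ with independent entries distributed as $\xi$, together with the data. Assume that for each $rk$-sparse $\vx\in\FF^{rd}$ with $\|\vx\|_2=1$, with probability at least $P_0$,
\[
\dist_2(\D(\A(\vx)+\vw),\vx)\le\theta\qquad\text{for all $\vw$ with }\|\vw\|_q\le\epsilon m^{1/q}.
\]
Then there is an algorithm which, for each $k$-sparse $\vx_0\in\FF^d$ with $\|\vx_0\|_2=1$, recovers $\vx_0$ to within $\theta$ in $\dist_2$ from $m$ noiseless standard Gaussian intensities, with probability at least $P_0-\epsilon$. It makes one call to $\D$ and uses, in expectation, $O_{\xi,\epsilon}(md)$ further operations and draws of $\xi$.
\end{theo}

\begin{remark}
Let $\PP(\abs\xi>t)\sim ct^{-p}$ as $t\to\infty$, and ask for recovery at a constant relative noise level. If $p<2$, the optimal number of measurements suffices in polynomial time. If $p>2$, then Theorem \ref{th:reduction} with $q=1$ shows that the problem is at least as hard as the noiseless Gaussian problem. Suppose that the latter requires $k^{2-o(1)}$ measurements in polynomial time when $d$ is a sufficiently large power of $k$, as is expected. Then the polynomial-time sampling complexity jumps from $k\log(ed/k)$ to at least $k^{2-o(1)}$ as $p$ crosses $2$. This last statement is the only one in the paper that depends on a conjecture.
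\end{remark}

\begin{remark}
Theorem \ref{th:main} also covers signals that are not sparse. Fix $\vx\in\FF^d$, let $\vx_0$ consist of its $k$ largest entries, and let $\vb=\A(\vx)$. Then $\abs{w_i}\le\abs{\innerp{\va_i,\vx-\vx_0}}\,\abs{\innerp{\va_i,\vx+\vx_0}}$. By Lemma \ref{le:gauge} below and Hoeffding's inequality, $\|\vw\|_{[1/\Lambda]}\lesssim\|\vx-\vx_0\|_\xi\|\vx\|_\xi$ outside an event of probability $e^{-m/(2\Lambda^2)}$. Use the first entry of the minimum in \eqref{eq:main} if $\|\vx-\vx_0\|_\xi\le\|\vx_0\|_\xi$, and the second entry otherwise. This gives
\[
\dist_\xi(\vx^T,\vx)\lesssim2^{-T}\|\vx\|_\xi+\|\vx-\vx_0\|_\xi .
\]
\end{remark}

The algorithm treats sparsity and rank one in turn, rather than through a sum of two penalties. Under \eqref{eq:H2}, a large residual is often caused by one large entry of $\va_i$. A greedy covering of the large residuals therefore produces a sparse nonnegative vector $\vv$ which bounds, up to a constant factor, most of the current error entry by entry. The correction to the lifted matrix then lies, after scaling, essentially in the convex set
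\begin{equation}\label{eq:K}
\K(\vv):=\{X-X':\ X,X'\succeq0,\ X_{jj}+X'_{jj}\le v_j^2\text{ for all }j\}.
\end{equation}
This is a weighted max-norm ball. By Grothendieck's inequality, the number of samples needed to fit over it is linear in $\abs{\supp\vv}$, rather than quadratic. One such fit reduces the error by a constant factor.

Several ingredients come from earlier work. Estimating $\ell_p$ norms by quantiles of stable projections is due to Indyk \cite{Indyk}, and stable matrices were used for linear sparse recovery in \cite{LZ}. The covering step is related to the combinatorial support detection in \cite{JOH}. Grothendieck's inequality is used in a similar way for max-norm matrix completion \cite{SS} and for community detection \cite{GV}. The $\ell_1$ fit of lifted data appears in \cite{CL,Hand}.

\subsection{Notations}
We write $\va=(a_1,\ldots,a_d)$ for a generic measurement vector and $a_{ij}$ for the entries of $\va_i$. By symmetry, the phases of the $a_j$ are independent and uniform given their moduli. The relation $\abs{\vx}\le\vv$ is meant entrywise. The vector $\vx_{(k)}$ keeps $k$ entries of $\vx$ of largest modulus, and $\vx_S$ keeps the entries indexed by $S$. From Section 2 on we abbreviate $\|\cdot\|_\xi$ to $\|\cdot\|$ and $\dist_\xi$ to $\dist$.

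A positive number is called \emph{admissible} if it depends only on $\alpha$ and $\Gamma$ and lies between $\Gamma^{-c(\alpha)}$ and $\Gamma^{c(\alpha)}$, where $c(\alpha)$ depends only on $\alpha$. We write $A\lesssim B$ if $A$ is at most an admissible multiple of $B$. The letter $C$ denotes absolute constants. The proof uses two small parameters $\eta\le\tau$. Until they are fixed in Lemma \ref{le:step}, the constants in $\lesssim$ do not depend on them. No attempt is made to optimize constants.

\subsection{Organization}
Section 2 collects properties of $\|\cdot\|$ and two uniform concentration estimates. Section 3 describes the algorithm, and Section 4 proves Theorem \ref{th:main}. Corollary \ref{co:main} and Proposition \ref{pr:lower} are proved in Section 5, and Theorem \ref{th:reduction} in Section 6.

\section{Preliminaries and Lemmas}

In Sections 2--4, $s\ge k$ is an integer and $\xi$ satisfies the jump condition with parameters $(\alpha,\Gamma,s)$. We set
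\begin{equation}\label{eq:constants}
L:=(2\Gamma^2)^{1/\alpha},\qquad\Theta:=2L^2+1,\qquad\kappa:=\frac1{16000\,\Gamma},\qquad\beta:=\frac{\kappa}{8000}.
\end{equation}
The function $\|\cdot\|$ is homogeneous, invariant under permutations of the entries, and increasing in each $\abs{x_j}$. Also, $\|\vx\|=1$ implies $N(\vx)=1/4$. From \eqref{eq:gauge} and \eqref{eq:H1},
\begin{equation}\label{eq:scaling}
\varphi(\lambda u)\le\lambda^2\varphi(u)\quad(\lambda\ge1),\qquad
N(\lambda\vx)\le\Gamma\lambda^\alpha/4\quad(0\le\lambda\le1,\ \|\vx\|\le1).
\end{equation}

\begin{lem}\label{le:gauge}
Let $\vx\in\FF^d$.
\begin{enumerate}[(i)]
\item $\PP(\sum_j\abs{a_jx_j}^2>1)\le N(\vx)$, and $\PP(\abs{\innerp{\va,\vx}}>t\|\vx\|)\le\Gamma t^{-\alpha}$ for all $t>0$.
\item If $\vx\ne0$, then $\PP(\abs{\innerp{\va,\vx}}>\|\vx\|/4)\ge1/240$.
\item If $N(\vx)\le1/4$, then $\|\vx\|\le2\sqrt{N(\vx)}$.
\item If $\|\vy_t\|\le2^{-t}$ for $0\le t\le T$, then $\|\sum_t\vy_t\|\lesssim1$. In particular, $\|\vx+\vy\|\lesssim\|\vx\|+\|\vy\|$.
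\item If $\vz\in\Sigma_k$, then $\dist(\vx_{(k)},\vz)\lesssim\dist(\vx,\vz)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V:=\sum_j\abs{a_jx_j}^2$. Given the moduli, $\abs{\innerp{\va,\vx}}^2$ has mean $V$ and second moment at most $3V^2$.

(i) Both $\PP(V>1)$ and $\PP(\abs{\innerp{\va,\vx}}>1)$ are at most $\E\min\{1,V\}\le N(\vx)$. For $t\ge1$ and $\vx\ne0$, apply this to $\vx/(t\|\vx\|)$ and use \eqref{eq:scaling}. The other cases are trivial.

(ii) Let $\|\vx\|=1$. The sum $S:=\sum_j\min\{1,\abs{a_jx_j}^2\}\le V$ has mean $1/4$ and variance at most $1/4$. The Paley--Zygmund inequality gives $\PP(S>1/8)\ge1/20$. Given the moduli, the same inequality gives $\abs{\innerp{\va,\vx}}^2>V/2$ with probability at least $1/12$.

(iii) For $\vx\ne0$, use the first part of \eqref{eq:scaling} with $\lambda=1/(2\sqrt{N(\vx)})$.

(iv) The map $t\mapsto\min\{1,t\}$ is subadditive, so $\sqrt N$ is subadditive by Minkowski's inequality. For $\lambda\le1$ we obtain
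\[
N\Big(\lambda\sum_t\vy_t\Big)^{1/2}\le\frac12\sqrt\Gamma\,\lambda^{\alpha/2}\sum_{t\ge0}2^{-t\alpha/2}.
\]
The right side is at most $1/2$ for an admissible $\lambda$.

(v) For $\abs\omega=1$, the vector $\vx-\omega\vz$ agrees with $\vx$ outside $k$ coordinates. Hence $\|\vx-\vx_{(k)}\|\le\|\vx-\omega\vz\|$, and (iv) finishes the proof.
\end{proof}

The next lemma is a small variant of one in \cite{XiaXu}.

\begin{lem}\label{le:lift}
For $\vx,\vy\in\FF^d$,
\[
\dist_2(\vx,\vy)\cdot\max\{\|\vx\|_2,\dist_2(\vx,\vy)\}\le\sqrt2\,\|\vx\vx^*-\vy\vy^*\|_F .
\]
\end{lem}

\begin{proof}
We may assume that $\innerp{\vx,\vy}\ge0$. Then $\dist_2(\vx,\vy)=\|\vx-\vy\|_2$, and
\[
\|\vx\vx^*-\vy\vy^*\|_F^2\ge\tfrac12(\|\vx\|_2^2+\|\vy\|_2^2)^2-2\innerp{\vx,\vy}^2=\tfrac12\|\vx-\vy\|_2^2\|\vx+\vy\|_2^2 .
\]
Finally, $\|\vx+\vy\|_2\ge\max\{\|\vx\|_2,\|\vx-\vy\|_2\}$.
\end{proof}

An \emph{envelope} is a vector $\vv\in[0,\infty)^d$ such that $N(\vv)\le1/4$ and every $s\varphi(v_j)$ is an integer. An envelope has at most $s$ nonzero entries. The set $\V$ of envelopes satisfies
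\begin{equation}\label{eq:count}
\log\abs\V\le\log\binom{d+s}{s}\le2s\log(ed/k).
\end{equation}
For $\vv\in\V$ put $\pi_j:=\varphi(v_j)$. Let $W_\vv$ be the diagonal matrix with entries $\sqrt{\pi_j}/v_j$, $j\in\supp\vv$. For vectors and matrices supported on $\supp\vv$, define
\[
\|\vx\|_\vv:=\|W_\vv\vx\|_2,\qquad\|H\|_\vv:=\|W_\vv HW_\vv\|_F .
\]
We also set
\[
\J(\vv):=\{\va\in\FF^d:\ \max_j\abs{a_j}v_j>1\},\qquad
\chi_\vv(\va):=\mathbf 1\Big\{\sum_j\abs{a_j}^2v_j^2\le\Theta\Big\}.
\]
By Lemma \ref{le:gauge}(i), $\PP(\va\in\J(\vv))\le N(\vv)$. The set $\K(\vv)$ in \eqref{eq:K} is compact, convex and symmetric about $0$.

\begin{lem}\label{le:weighted}
Let $\vv\in\V$.
\begin{enumerate}[(i)]
\item If $\supp\vx\subset\supp\vv$, then $\|\vx\|\lesssim\|\vx\|_\vv$.
\item If $H\in\K(\vv)$, then $\|H\|_\vv\le1$.
\item If $\abs\vf\le\vv$ and $\abs\vh\le\vv$, then $\frac12(\vf\vh^*+\vh\vf^*)\in\K(\vv)$.
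\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\|\vx\|_\vv=1$ and $\lambda=(5\Gamma)^{-1/\alpha}$. By \eqref{eq:scaling} and \eqref{eq:H1}, for $j\in\supp\vv$,
\[
\varphi(\lambda\abs{x_j})\le\varphi(\lambda v_j)\max\{1,\abs{x_j}^2/v_j^2\}\le\tfrac15\pi_j(1+\abs{x_j}^2/v_j^2).
\]
Summing over $j$ gives $N(\lambda\vx)\le1/4$.

(ii) The Cauchy--Schwarz inequality gives $\abs{H_{jl}}\le v_jv_l$. Hence $\|H\|_\vv\le\sum_j\pi_j$.

(iii) Take $X=\frac14(\vf+\vh)(\vf+\vh)^*$ and $X'=\frac14(\vf-\vh)(\vf-\vh)^*$.
\end{proof}

We next show that the measurements with $\chi_\vv(\va)=1$ distinguish the elements of $\K(\vv)$.

\begin{lem}\label{le:population}
Let $\vv\in\V$, $H\in\K(\vv)$ and $Q:=\chi_\vv(\va)\,\va^*H\va$. Then $\E\min\{\abs Q,1\}\gtrsim\|H\|_\vv^4$.
\end{lem}

\begin{proof}
All indices below lie in $\supp\vv$. Put $U_j:=\abs{a_j}v_j$ and $\widetilde H_{jl}:=H_{jl}/(v_jv_l)$. Since $1/s\le\pi_j\le1/4$, the jump condition and the choice of $L$ give
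\begin{equation}\label{eq:window}
\PP(1<U_j\le L)\ge\frac{\pi_j}\Gamma-\varphi(v_j/L)\ge\frac{\pi_j}{2\Gamma}.
\end{equation}
Markov's inequality gives $\PP(U_j^2\le1/2)\ge1-2\pi_j\ge1/2$. By Lemma \ref{le:gauge}(i), any partial sum of the $U_j^2$ is at most $1$ with probability at least $3/4$. Averaging over the phases, we get
\[
\E Q^2\ge\E\Big[\chi_\vv(\va)\Big(\sum_j\widetilde H_{jj}U_j^2\Big)^2\Big]+\sum_{j\ne l}\abs{\widetilde H_{jl}}^2\,\E\big[\chi_\vv(\va)U_j^2U_l^2\big]=:I_1+I_2 .
\]
Equality holds for $\FF=\C$, while for $\FF=\R$ the exact value is $I_1+2I_2$.

If $U_j,U_l\in(1,L]$ and the other squares sum to at most $1$, then $\chi_\vv(\va)=1$. So \eqref{eq:window} gives $I_2\gtrsim\sum_{j\ne l}\pi_j\pi_l\abs{\widetilde H_{jl}}^2$.

For $I_1$, fix $j$ and condition on values of $(U_l)_{l\ne j}$ with $\sum_{l\ne j}U_l^2\le1$. The sum $\sum_l\widetilde H_{ll}U_l^2$ is an affine function of $U_j^2$ with slope $\widetilde H_{jj}$. Its modulus is therefore at least $\abs{\widetilde H_{jj}}/4$ throughout one of the ranges $U_j^2\le1/2$ and $1<U_j\le L$. Each range has probability at least $\pi_j/(2\Gamma)$, and $\chi_\vv(\va)=1$ on both. Hence $I_1\gtrsim\pi_j\widetilde H_{jj}^2$ for every $j$. Multiplying by $\pi_j$ and summing, we get $I_1\gtrsim\sum_j\pi_j^2\widetilde H_{jj}^2$. Altogether, $\E Q^2\gtrsim\|H\|_\vv^2$.

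Now write $H=X-X'$ as in \eqref{eq:K}, and $X+X'=\sum_n\vf_n\vf_n^*$. Then $\abs{\va^*H\va}\le\sum_n\abs{\innerp{\va,\vf_n}}^2$. By the inequalities of Minkowski and Khintchine, the $L^4$ norm of this sum over the phases is at most $C\sum_jU_j^2$. Thus $\E Q^4\le(C\Theta)^4$. Finally, $Q^2=\min\{\abs Q,1\}^2\max\{\abs Q,1\}^2$, so the Cauchy--Schwarz inequality gives
\[
(\E Q^2)^2\le\E\min\{\abs Q,1\}\cdot(1+\E Q^4).\qedhere
\]
\end{proof}

In the last two lemmas of this section, $0<\eta\le\tau<1$ and
\begin{equation}\label{eq:m}
m\ge C\Theta^2\eta^{-2}\,s\log(ed/k)
\end{equation}
for a sufficiently large absolute constant $C$.

\begin{lem}\label{le:VC}
With probability at least $1-e^{-\eta^2m/4}$, we have
\[
\Big|\frac1m\#\{i:\va_i\in E\}-\PP(\va\in E)\Big|\le\eta
\]
for all sets
\[
E=\big\{\va\in G:\ \big|\abs{\innerp{\va,\vx}}^2-\abs{\innerp{\va,\vz}}^2\big|>t\big\}.
\]
Here $\vx,\vz\in\Sigma_{2k}$, $t\ge0$, and either $G=\FF^d$ or $G=\J(\vu')\setminus\J(\vu)$ with $\vu,\vu'\in\V$.
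\end{lem}

\begin{proof}
Fix $G$ and two index sets of size $\min\{2k,d\}$ that contain the supports of $\vx$ and $\vz$. Membership of a point of $G$ in $E$ is decided by two quadratic inequalities in at most $8k+1$ real parameters. So these sets form a class of VC dimension at most $Ck$ \cite{GJ}. The expected maximal deviation over the class is then at most $C\sqrt{k/m}\le\eta/2$ \cite[Theorem 8.3.23]{V18}. By the bounded differences inequality, the maximal deviation exceeds $\eta$ with probability at most $e^{-\eta^2m/2}$. There are at most $(1+\abs\V^2)(ed/k)^{4k}$ choices of $G$ and the index sets. By \eqref{eq:count} and \eqref{eq:m}, this number is at most $e^{\eta^2m/4}$.
\end{proof}

For the next lemma we recall Grothendieck's inequality over $\FF$ \cite{Pisier}. If $M\in\FF^{n\times n}$, and $\vy_j,\vy'_l$ are vectors of norm at most $1$ in a Hilbert space, then
\[
\Big|\sum_{j,l}M_{jl}\innerp{\vy_j,\vy'_l}\Big|\le2\max_{\|\vf\|_\infty,\|\vg\|_\infty\le1}\abs{\vf^*M\vg}.
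\]

\begin{lem}\label{le:uniform}
With probability at least $1-2e^{-\tau^2m/4}$, the following holds for all $\vv\in\V$ and all $H\in\K(\vv)$. The numbers $Q_i:=\chi_\vv(\va_i)\,\va_i^*H\va_i$ satisfy
\begin{gather}
\|H\|_\vv^4\lesssim\frac1m\sum_{i=1}^m\abs{Q_i}+\tau,\label{eq:lower}\\
\frac1m\sum_{i\in I}\abs{Q_i}\lesssim\sqrt\tau\qquad\text{whenever }\abs I\le\tau m.\label{eq:upper}
\end{gather}
\end{lem}

\begin{proof}
Fix $\vv\in\V$ and let $n:=\abs{\supp\vv}\le s$. Put $\widetilde\va_i:=\chi_\vv(\va_i)(a_{ij}v_j)_{j\in\supp\vv}$, so that $Q_i=\widetilde\va_i^*\widetilde H\widetilde\va_i$ with $\widetilde H$ as in the previous proof of Lemma \ref{le:population}. Writing $X$ and $X'$ as Gram matrices shows that $\widetilde H_{jl}=\innerp{\vy_j,\vy'_l}$ for vectors of norm at most $1$.

Let $\mathcal F:=\{\pm1\}^n$ if $\FF=\R$, and $\mathcal F:=\{\pm1\pm\mathrm i\}^n$ if $\FF=\C$. The convex hull of $\mathcal F$ contains the unit ball of $\ell_\infty^n$. Hence, for all real $\sigma_1,\ldots,\sigma_m$, Grothendieck's inequality gives
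\begin{equation}\label{eq:groth}
\sup_{H\in\K(\vv)}\Big|\sum_i\sigma_iQ_i\Big|\le2\max_{\vf,\vg\in\mathcal F}\Big|\sum_i\sigma_iZ_i\Big|,\qquad Z_i:=(\vf^*\widetilde\va_i)(\widetilde\va_i^*\vg).
\end{equation}
There are at most $16^s$ pairs $(\vf,\vg)$. We have $\|\widetilde\va_i\|_2^2\le\Theta$, and $\chi_\vv$ depends only on the moduli. So Hoeffding's inequality for the phases shows that $\vf^*\widetilde\va_i$ has subgaussian norm at most $C\sqrt\Theta$. Therefore $\E\exp(\abs{Z_i}/(C\Theta))\le2$.

We first prove \eqref{eq:lower}. Let
\[
\Delta:=\sup_{H\in\K(\vv)}\Big|\frac1m\sum_i\min\{\abs{Q_i},1\}-\E\min\{\abs{Q_1},1\}\Big|.
\]
Take the $\sigma_i$ to be independent random signs. We use symmetrization and the contraction principle \cite[Theorem 4.12]{LT}, then \eqref{eq:groth}, and then Bernstein's inequality with a union bound over $(\vf,\vg)$. This gives
\[
\E\Delta\le\frac4m\,\E\sup_{H\in\K(\vv)}\Big|\sum_i\sigma_iQ_i\Big|\le C\Theta\sqrt{s/m}\le\tau/2 .
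\]
By the bounded differences inequality, $\PP(\Delta>\tau)\le e^{-\tau^2m/2}$. When $\Delta\le\tau$, Lemma \ref{le:population} implies \eqref{eq:lower}.

We turn to \eqref{eq:upper}. For fixed $I,\vf,\vg$, Markov's inequality gives
\[
\PP\Big(\sum_{i\in I}\abs{Z_i}>C\Theta t\Big)\le2^{\abs I}e^{-t}.
\]
There are at most $(e/\tau)^{\tau m}$ sets $I$ with $\abs I\le\tau m$. Take $t=4\tau m\log(e/\tau)\le8\sqrt\tau\,m$. Then $\sum_{i\in I}\abs{Z_i}\le C\Theta t$ for all $I,\vf,\vg$, outside an event of probability $16^se^{-2\tau m}$. Now apply \eqref{eq:groth} with $\sigma_i={\rm sign}(Q_i)$ on $I$ and $\sigma_i=0$ elsewhere. This yields \eqref{eq:upper}.

A union bound over $\vv\in\V$, using \eqref{eq:count} and \eqref{eq:m}, completes the proof.
\end{proof}

\section{The algorithm}

\subsection{Computing an envelope}
Algorithm \ref{alg:env} takes the current iterate $\vz$ and its residual $\vr$. We say that $\vu$ \emph{covers} the index $i$ if $\va_i\in\J(\vu)$. The algorithm raises an entry of $\vu$ whenever this covers enough new indices at which the residual is large.

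\begin{algorithm}[ht]
\caption{Greedy envelope}\label{alg:env}
\begin{algorithmic}[1]
\State {\bf Input:} the vectors $\va_i$, a residual $\vr\in\R^m$, a vector $\vz\in\Sigma_k$, and $s\ge8k$.
\State {\bf Output:} an envelope $\vv$.
\State {\bf Initial:} $\vu=0$, and $B$ is the set of indices of the $\lfloor\beta m\rfloor$ largest $\abs{r_i}$.
\State {\bf Loop:} while there are an index $j$ and an integer $1\le n\le s/4$ with
\[
\#\{i\in B:\ \va_i\notin\J(\vu),\ \abs{a_{ij}}\varphi^{-1}(n/s)>1\}\ge\kappa mn/s,
\]
set $u_j=\varphi^{-1}(n/s)$.
\State If $\vz=0$, set $\vv=\vu$. Otherwise define $\vv$ by
\[
\varphi(v_j)=\varphi(u_j)+\frac1s\Big\lceil s\,\varphi\Big(\frac{\abs{z_j}}{L\|\vz\|}\Big)\Big\rceil .
\]
\end{algorithmic}
\end{algorithm}

Each pass through the loop increases one $u_j$. It adds at most $n/s$ to $N(\vu)$ and covers at least $\kappa mn/s>0$ new indices of $B$. So there are at most $m$ passes, and $N(\vu)\le\beta/\kappa=1/8000$. By \eqref{eq:scaling}, the last step adds at most $\Gamma L^{-\alpha}/4+k/s\le1/16+1/8$. Therefore, for every input,
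\begin{equation}\label{eq:env}
\vu,\vv\in\V,\qquad N(\vu)\le1/8000,\qquad\vu\le\vv,\qquad\abs\vz\le L\|\vz\|\,\vv .
\end{equation}

\subsection{The main iteration}
Algorithm \ref{alg:main} uses admissible parameters $K\ge1$, $\rho\le1/4$, $\tau$ and $\eta$, which are chosen in Section 4, together with
\[
s:=\lceil k/\eta\rceil .
\]

\begin{algorithm}[ht]
\caption{Sparse phase retrieval by envelopes and max-norm fits}\label{alg:main}
\begin{algorithmic}[1]
\State {\bf Input:} the vectors $\va_i$, the data $\vb$, the sparsity $k$, and $T$.
\State {\bf Output:} a vector $\vx^T\in\Sigma_k$.
\State {\bf Initial:} $\vz^0=0$. Let $\sigma^2$ be $32$ times the $\lceil m/500\rceil$-th largest $\abs{b_i}$, with $\sigma\ge0$. If $\sigma=0$, return $0$.
\For{$t=0,\ldots,T-1$}
\State Set $\delta=\rho^t$ and $\vr=(\vb/\sigma^2-\A(\vz^t))/\delta$.
\State Compute $\vv$ from $(\vr,\vz^t)$ by Algorithm \ref{alg:env}.
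\State Find $\widehat H$ that solves, up to an additive error $\tau m$ in the objective,
\begin{equation}\label{eq:fit}
\min_{H\in\K(\vv)}\ \sum_{i=1}^m\chi_\vv(\va_i)\,\big|r_i/K-\va_i^*H\va_i\big| .
\end{equation}
\State Find $\vg$, supported on $\supp\vv$, that minimizes $\|\vg\vg^*-\vz^t(\vz^t)^*-\delta K\widehat H\|_\vv$.
\State Set $\vz^{t+1}=\vg_{(k)}$.
\EndFor
\State $\vx^T=\sigma\vz^T$.
\end{algorithmic}
\end{algorithm}

Problem \eqref{eq:fit} is a semidefinite program in matrices of order at most $\min\{s,d\}$. In the variables $X_{jl}/(v_jv_l)$ and $X'_{jl}/(v_jv_l)$, all feasible entries are bounded by $1$ and all coefficients are bounded by $\Theta$. Clipping $r_i/K$ to $[-s\Theta,s\Theta]$ changes the objective only by a constant. Thus the required accuracy is reached in polynomial time.

The vector $\vg$ equals $\sqrt{\max\{\lambda,0\}}\,W_\vv^{-1}\ve$, where $\lambda$ is the largest eigenvalue of $W_\vv(\vz^t(\vz^t)^*+\delta K\widehat H)W_\vv$ and $\ve$ is a corresponding unit eigenvector. If $\vv=0$, we take $\vg=0$.

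\section{Proof of Theorem \ref{th:main}}

In this section we assume that $\eta\le\beta/4$ and that the events of Lemmas \ref{le:VC} and \ref{le:uniform} hold. From here on the argument is deterministic. All probabilities refer to a fresh vector $\va$, with every other object held fixed. Since Lemma \ref{le:VC} is uniform, it applies to sets $E$ that depend on the data.

We first check that $\sigma$ estimates the size of the signal.

\begin{lem}\label{le:scale}
Let $\vx_0\in\Sigma_k$, $\vb=\A(\vx_0)+\vw$ and $\nu:=\|\vw\|_{[\eta]}$. Then $\sigma\lesssim\|\vx_0\|+\sqrt\nu$. Moreover, there is an admissible $K_0$ such that $\nu\le\|\vx_0\|^2/32$ implies $\|\vx_0\|\le\sigma\le K_0\|\vx_0\|$.
\end{lem}

\begin{proof}
Let $t:=(2000\Gamma)^{1/\alpha}$. By Lemma \ref{le:gauge}(i) and Lemma \ref{le:VC} with $\vz=0$, at most $(1/2000+2\eta)m<m/500$ indices satisfy $\abs{b_i}>t^2\|\vx_0\|^2+\nu$. This gives both upper bounds. If $\vx_0\ne0$, then Lemma \ref{le:gauge}(ii) shows in the same way that at least $(1/240-2\eta)m\ge m/500$ indices satisfy $\abs{b_i}\ge\|\vx_0\|^2/16-\nu$. This gives the lower bound.
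\end{proof}

We now study one iteration, in units where $\sigma=1$. We call $(\vx,\vz,\delta,\vr)$ a \emph{good state} if the following three conditions hold.
\begin{enumerate}[(G1)]
\item $\vx,\vz\in\Sigma_k$, $1/K_0\le\|\vx\|\le1$ and $\|\vx-\vz\|\le\delta$.
\item Either $\vz=0$ and $\delta=1$, or $0<\delta\le\rho$.
\item $\abs{r_i-y(\va_i)}\le\eta$ for all but at most $\eta m$ indices $i$, where
\[
y(\va):=\big(\abs{\innerp{\va,\vx}}^2-\abs{\innerp{\va,\vz}}^2\big)/\delta .
\]
\end{enumerate}
The indices that satisfy the inequality in (G3) are called \emph{clean}. In a good state we put $\vh:=(\vx-\vz)/\delta$ and $\vf:=\vx+\vz$. Then
\begin{equation}\label{eq:hf}
y(\va)=\re\big(\innerp{\va,\vh}\overline{\innerp{\va,\vf}}\big),\qquad\|\vh\|\le1,\qquad\|\vz\|\lesssim1,\qquad\|\vf\|\lesssim1 .
\end{equation}

The key lemma says that a fixed multiple of the envelope bounds all but an arbitrarily small part of $\vh$.

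\begin{lem}\label{le:envelope}
There are admissible $K_1$ and $\rho\le1/4$, not depending on $\eta$ or $\tau$, with the following property. Let $(\vx,\vz,\delta,\vr)$ be a good state, let $\vv$ be the output of Algorithm \ref{alg:env}, and let $S:=\{j:\abs{h_j}>K_1v_j\}$. Then $\|\vh_S\|\lesssim\sqrt\eta$.
\end{lem}

\begin{proof}
\emph{Step 1: large residuals belong to $B$.} By \eqref{eq:hf} and Lemma \ref{le:gauge}(i), there is an admissible $Y>2$ with $\PP(\abs{y(\va)}>Y-2)\le\beta/4$. An index with $\abs{r_i}>Y-1$ either is not clean or satisfies $\abs{y(\va_i)}>Y-2$. By Lemma \ref{le:VC} there are at most $(\beta/4+2\eta)m\le\beta m$ such indices, so all of them lie in $B$. In particular,
\begin{equation}\label{eq:inB}
\text{every clean index $i$ with $\abs{y(\va_i)}>Y$ lies in $B$.}
\end{equation}

\emph{Step 2: a jump in a coordinate of $S$ causes a large residual.} We claim that there is an admissible $M\ge(8000\Gamma)^{1/\alpha}$ with the following property. If $K_1$ and $1/\rho$ exceed an admissible bound, then for every $j\in S$,
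\begin{equation}\label{eq:jump}
\PP\big(\abs{y(\va)}>Y\ \big|\ \abs{a_j}\big)\ge1/2000\qquad\text{on the event }\abs{a_jh_j}>M .
\end{equation}
Let $\vh'$ and $\vf'$ be $\vh$ and $\vf$ with the $j$-th entry set to zero. Put $\zeta:=\overline{a_j}$, $P:=\innerp{\va,\vh'}$ and $F:=\innerp{\va,\vf'}$. The pair $(P,F)$ is independent of $\zeta$.

Suppose first that $\vz=0$ and $\delta=1$. Then $y(\va)=\abs{\zeta h_j+P}^2$. One of the two numbers $\abs{\pm\zeta h_j+P}$ is at least $\abs{\zeta h_j}$. So $y(\va)>M^2$ with conditional probability at least $1/2$, and \eqref{eq:jump} holds if $M\ge Y$.

Suppose next that $\delta\le\rho$. Since $\vf=2\vz+\delta\vh$, and $\abs{z_j}\le L\|\vz\|\abs{h_j}/K_1$ by \eqref{eq:env}, we have
\[
\abs{f_j}\le\vartheta\abs{h_j},\qquad\text{where }\vartheta:=2L\|\vz\|/K_1+\rho\lesssim1/K_1+\rho .
\]
In the decomposition $2\vx=\vf'+(\vf-\vf')+\delta\vh$, the last two vectors have $\|\cdot\|$ at most $\vartheta$. Hence $1/K_0\lesssim\|\vf'\|+\vartheta$. So there is an admissible $c_0$, not depending on $K_1$ or $\rho$, such that $\|\vf'\|\ge c_0$ whenever $\vartheta\le c_0$. We take $K_1$ and $1/\rho$ so large that $\vartheta\le c_0$ and $\Gamma(8\vartheta/c_0)^\alpha\le1/480$. By Lemma \ref{le:gauge}(i) and (ii),
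\begin{equation}\label{eq:FP}
\PP\big(\abs F-\vartheta\abs P\ge c_0/8\big)\ge\frac1{240}-\frac1{480}=\frac1{480}.
\end{equation}
Expanding \eqref{eq:hf}, we get
\[
y(\va)=y_0+\re(\zeta y_1),\qquad y_1:=h_j\overline F+f_j\overline P,
\]
where $y_0$ does not depend on the phase of $\zeta$. With probability at least $1/2$ over this phase, $\abs{\re(\zeta y_1)}\ge\abs{\zeta y_1}/2$. That event is invariant under $\zeta\mapsto-\zeta$. Hence, with probability at least $1/4$ over the phase,
\[
\abs{y(\va)}\ge\tfrac12\abs{\zeta y_1}\ge\tfrac12\abs{a_jh_j}\,(\abs F-\vartheta\abs P).
\]
Together with \eqref{eq:FP}, this proves \eqref{eq:jump} if $M\ge16Y/c_0$. We fix $M$ accordingly, and we also require that $K_1\ge M(4\Gamma^2)^{1/\alpha}$.

\emph{Step 3: the loop cannot stop while $\vh_S$ is large.} Let $\vu$ be the vector with which the loop of Algorithm \ref{alg:env} ends. Define $\vu'$, supported in $S$, by
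\[
\varphi(u_j')=\frac1s\big\lfloor s\,\varphi(\abs{h_j}/M)\big\rfloor\qquad(j\in S).
\]
Put $\mu:=N(\vu')$. By \eqref{eq:scaling} we have $\mu\le N(\vh/M)\le1/8000$, so $\vu'\in\V$. For each $j$ with $u'_j>0$, let $E_j$ be the intersection of the three events
\[
\abs{a_j}u'_j>1\ge\abs{a_j}u_j,\qquad\max_{l\ne j}\abs{a_l}\max\{u_l,u'_l\}\le1,\qquad\abs{y(\va)}>Y .
\]
Since $u_j\le v_j<\abs{h_j}/K_1$ and $\varphi(\abs{h_j}/M)\le2\varphi(u'_j)$, condition \eqref{eq:H1} gives
\[
\varphi(u_j)\le2\Gamma(M/K_1)^\alpha\varphi(u'_j)\le\varphi(u'_j)/(2\Gamma).
\]
By \eqref{eq:H2}, the first event therefore has probability at least
\[
\varphi(u'_j)/\Gamma-\varphi(u_j)\ge\varphi(u'_j)/(2\Gamma).
\]
It implies $\abs{a_jh_j}>M$, so \eqref{eq:jump} applies on it. The second event is independent of $a_j$ and fails with probability at most $N(\vu)+N(\vu')\le1/4000$. Thus
\[
\PP(E_j)\ge\frac{\varphi(u'_j)}{2\Gamma}\Big(\frac1{2000}-\frac1{4000}\Big)=2\kappa\,\varphi(u'_j).
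\]
The events $E_j$ are disjoint, and each of them implies that $\va$ lies in
\[
E:=\{\va\in\J(\vu')\setminus\J(\vu):\ \abs{y(\va)}>Y\}.
\]
So $\PP(\va\in E)\ge2\kappa\mu$. By Lemma \ref{le:VC} and \eqref{eq:inB}, at least $(2\kappa\mu-2\eta)m$ indices $i\in B$ satisfy $\va_i\in\J(\vu')\setminus\J(\vu)$.

On the other hand, the loop has stopped. For each $j$ with $u'_j>0$, fewer than $\kappa m\varphi(u'_j)$ indices $i\in B$ satisfy both $\va_i\notin\J(\vu)$ and $\abs{a_{ij}}u'_j>1$. Summing over $j$, we obtain $2\kappa\mu-2\eta\le\kappa\mu$, that is, $\mu\le2\eta/\kappa$. Since $\abs S\le2k$ and $s\ge k/\eta$,
\[
N(\vh_S/M)\le\mu+2k/s\lesssim\eta .
\]
Also $N(\vh_S/M)\le1/4$, so the lemma follows from Lemma \ref{le:gauge}(iii).
\end{proof}

The next lemma concerns the convex program.

\begin{lem}\label{le:fit}
Let $\vv\in\V$ and $H_0\in\K(\vv)$. Assume that $\abs{r_i/K-\va_i^*H_0\va_i}\le\tau$ for all $i$ outside a set $I$ with $\abs I\le\tau m$. If $\widehat H$ solves \eqref{eq:fit} up to an additive error $\tau m$, then $\|\widehat H-H_0\|_\vv\lesssim\tau^{1/8}$.
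\end{lem}

\begin{proof}
Let $H:=(\widehat H-H_0)/2\in\K(\vv)$, and let $Q_i$ be as in Lemma \ref{le:uniform}. Put $e_i:=\chi_\vv(\va_i)(r_i/K-\va_i^*H_0\va_i)$. Since $H_0$ is feasible,
\[
\sum_i\big(\abs{e_i-2Q_i}-\abs{e_i}\big)\le\tau m .
\]
The $i$-th term is at least $2\abs{Q_i}-2\tau$ for $i\notin I$, and at least $-2\abs{Q_i}$ for $i\in I$. Hence
\[
\sum_{i=1}^m\abs{Q_i}\le\tfrac32\tau m+2\sum_{i\in I}\abs{Q_i}\lesssim\sqrt\tau\,m
\]
by \eqref{eq:upper}. Now \eqref{eq:lower} gives $\|H\|_\vv^4\lesssim\sqrt\tau$.
\end{proof}

We can now fix the parameters and describe the effect of one iteration.

\begin{lem}\label{le:step}
There are admissible $K$, $\tau$ and $\eta$ with the following property. Let $\vz^+$ be obtained from $\vz\in\Sigma_k$, $\delta>0$ and $\vr\in\R^m$ by one iteration of Algorithm \ref{alg:main}.
\begin{enumerate}[(i)]
\item If $(\vx,\vz,\delta,\vr)$ is a good state, then $\dist(\vz^+,\vx)\le\rho\delta$.
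\item In all cases, $\dist(\vz^+,\vz)\lesssim\min\{\sqrt\delta,\ \delta/\|\vz\|\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\widehat X:=\vz\vz^*+\delta K\widehat H$. By the choice of $\vg$, every $\vy$ supported on $\supp\vv$ satisfies $\|\vg\vg^*-\vy\vy^*\|_\vv\le2\|\widehat X-\vy\vy^*\|_\vv$. Apply Lemma \ref{le:lift} to $W_\vv\vy$ and $W_\vv\vg$, and then use Lemma \ref{le:weighted}(i). This gives
\begin{equation}\label{eq:round}
\dist(\vg,\vy)\cdot\max\{\|\vy\|,\dist(\vg,\vy)\}\lesssim\|\widehat X-\vy\vy^*\|_\vv .
\end{equation}

(i) Let $S$ be as in Lemma \ref{le:envelope}, and set
\[
\vh^\circ:=\vh-\vh_S,\qquad\vx^\circ:=\vz+\delta\vh^\circ=\vx-\delta\vh_S,\qquad\vf^\circ:=\vx^\circ+\vz .
\]
Then $\vx^\circ\in\Sigma_{2k}$. By \eqref{eq:env}, $\abs{\vh^\circ}\le K_1\vv$ and $\abs{\vf^\circ}\le(2L\|\vz\|+K_1)\vv$, and $\vx^\circ$ is supported on $\supp\vv$. By \eqref{eq:hf} we can fix an admissible $K\ge1$ that bounds $K_1(2L\|\vz\|+K_1)$ in all good states. Lemma \ref{le:weighted}(iii) then gives
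\[
H_0:=\frac{\vx^\circ(\vx^\circ)^*-\vz\vz^*}{\delta K}=\frac{\vh^\circ(\vf^\circ)^*+\vf^\circ(\vh^\circ)^*}{2K}\in\K(\vv).
\]
Moreover,
\[
y(\va)-K\va^*H_0\va=\frac{\abs{\innerp{\va,\vx}}^2-\abs{\innerp{\va,\vx^\circ}}^2}{\delta}=\re\big(\innerp{\va,\vh_S}\overline{\innerp{\va,\vx+\vx^\circ}}\big).
\]
If this exceeds $\eta^{1/4}$ in modulus, then $\abs{\innerp{\va,\vh_S}}>\eta^{3/8}$ or $\abs{\innerp{\va,\vx+\vx^\circ}}>\eta^{-1/8}$. We have $\|\vh_S\|\lesssim\eta^{1/2}$ and $\|\vx+\vx^\circ\|\lesssim1$. So by Lemma \ref{le:gauge}(i), this has probability $\lesssim\eta^{\alpha/8}$. By Lemma \ref{le:VC} and (G3),
\[
\abs{r_i/K-\va_i^*H_0\va_i}\le\eta^{1/4}+\eta
\]
outside a set of $\lesssim\eta^{\alpha/8}m$ indices.

Suppose that $\eta\le c_1\tau^{8/\alpha}$ for a sufficiently small admissible $c_1\le\beta/4$. Then Lemma \ref{le:fit} applies, and
\[
\|\widehat X-\vx^\circ(\vx^\circ)^*\|_\vv=\delta K\|\widehat H-H_0\|_\vv\lesssim\delta\tau^{1/8}.
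\]
Since $\|\vx\|\ge1/K_0$ and $\|\vx-\vx^\circ\|\lesssim\delta\sqrt\eta$, a small $c_1$ also ensures that $\|\vx^\circ\|\gtrsim1$. So \eqref{eq:round} with $\vy=\vx^\circ$ gives $\dist(\vg,\vx^\circ)\lesssim\delta\tau^{1/8}$. By Lemma \ref{le:gauge}(iv) and (v),
\[
\dist(\vz^+,\vx)\lesssim\dist(\vg,\vx)\lesssim\delta\tau^{1/8}.
\]
The constant here does not depend on $\tau$ or $\eta$. We fix an admissible $\tau<1$ for which the resulting bound is at most $\rho\delta$, and then set $\eta:=c_1\tau^{8/\alpha}$.

(ii) By \eqref{eq:env}, $\vz$ is supported on $\supp\vv$. By Lemma \ref{le:weighted}(ii), $\|\widehat X-\vz\vz^*\|_\vv\le\delta K$. Apply \eqref{eq:round} with $\vy=\vz$, and then Lemma \ref{le:gauge}(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The parameters $K,\rho,\tau,\eta$ are now fixed and admissible. Let $C_\alpha$ be large. Then $s\le\Lambda k$, so the jump condition holds with parameters $(\alpha,\Gamma,s)$. Also, \eqref{eq:m} holds and $1/\Lambda\le\eta$. The events of Lemmas \ref{le:VC} and \ref{le:uniform} hold with probability at least $1-3e^{-\eta^2m/4}\ge1-e^{-m/\Lambda}$, and we work on them.

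Put $\nu:=\|\vw\|_{[\eta]}\le\|\vw\|_{[1/\Lambda]}$. It suffices to prove that
\begin{equation}\label{eq:goal}
\dist(\vx^T,\vx_0)\lesssim2^{-T}\|\vx_0\|+\min\{\nu/\|\vx_0\|,\sqrt\nu\}.
\end{equation}
Lemma \ref{le:step}(ii) gives $\dist(\vz^{t+1},\vz^t)\lesssim\rho^{t/2}$. We align the phases of consecutive iterates and apply Lemma \ref{le:gauge}(iv), using $\rho\le1/4$. This gives
\begin{equation}\label{eq:drift}
\dist(\vz^{t'},\vz^t)\lesssim\rho^{t/2}\qquad\text{for all }t'\ge t\ge0.
\end{equation}
In particular $\|\vx^T\|\lesssim\sigma$, and this also holds when $\sigma=0$. Let $c_2\le\min\{1/32,\eta\}$ be an admissible constant to be chosen below.

\emph{Case 1: $\nu\ge c_2\|\vx_0\|^2$.} By Lemma \ref{le:scale}, $\dist(\vx^T,\vx_0)\lesssim\sigma+\|\vx_0\|\lesssim\sqrt\nu$. The minimum in \eqref{eq:goal} is at least $\sqrt{c_2\nu}$, so \eqref{eq:goal} holds.

\emph{Case 2: $\nu<c_2\|\vx_0\|^2$.} By Lemma \ref{le:scale}, $0<\|\vx_0\|\le\sigma\le K_0\|\vx_0\|$. After replacing $(\vx_0,\vw)$ by $(\vx_0/\sigma,\vw/\sigma^2)$, we may assume that $\sigma=1$. Let $t_*$ be the first $t\ge0$ with $\nu>\eta\rho^t$, and let $t_*=\infty$ if $\nu=0$. We claim that
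\begin{equation}\label{eq:contract}
\dist(\vz^t,\vx_0)\le\rho^t\qquad\text{for }t\le t_* .
\end{equation}
This is clear for $t=0$. Suppose that it holds for some $t<t_*$. Choose a unimodular multiple $\vx$ of $\vx_0$ with $\|\vx-\vz^t\|\le\rho^t$. The residual of this iteration is $r_i=y(\va_i)+w_i/\rho^t$, and $\nu\le\eta\rho^t$. So $(\vx,\vz^t,\rho^t,\vr)$ is a good state, and Lemma \ref{le:step}(i) gives \eqref{eq:contract} for $t+1$.

If $T\le t_*$, then \eqref{eq:goal} follows from \eqref{eq:contract}. Let $T>t_*$. We have $\rho^{t_*}<\nu/\eta<c_2/\eta$. By \eqref{eq:drift} and \eqref{eq:contract},
\[
\dist(\vz^t,\vx_0)\lesssim\sqrt{c_2/\eta}\qquad\text{for }t\ge t_*,
\]
with a constant that does not depend on $c_2$. Since $\|\vx_0\|\ge1/K_0$, we can fix $c_2$ so small that $\|\vz^t\|\gtrsim1$ for all $t\ge t_*$. Lemma \ref{le:step}(ii) now gives the better bound $\dist(\vz^{t+1},\vz^t)\lesssim\rho^t$ for $t\ge t_*$. Summing as before, we obtain
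\[
\dist(\vz^T,\vx_0)\lesssim\rho^{t_*}\lesssim\nu .
\]
Since $\nu\le1$ and $\|\vx_0\|\le1$, we have $\nu\le\min\{\nu/\|\vx_0\|,\sqrt\nu\}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of Corollary \ref{co:main} and Proposition \ref{pr:lower}}

\begin{proof}[Proof of Corollary \ref{co:main}]
Put $u_0:=\varphi^{-1}(1/4)$. By the first part of \eqref{eq:scaling}, $\varphi(u)\ge u^2/(4u_0^2)$ for $u\le u_0$. If $\|\vx\|=1$, then $\abs{x_j}\le u_0$ for all $j$ and $N(\vx)=1/4$. It follows that
\begin{equation}\label{eq:l2}
\|\vx\|_2\le u_0\|\vx\|\qquad\text{for all }\vx\in\FF^d .
\end{equation}

(a) We have $\varphi(u)=u^2\int_0^{1/u}2t\,\PP(\abs\xi>t)\,dt$. Karamata's theorem \cite[Section 1.5]{BGT} gives
\[
\varphi(u)\sim\frac2{2-p}\,\PP(u\abs\xi>1)\qquad(u\to0).
\]
Since $\xi$ is unbounded, the ratio $\varphi(u)/\PP(u\abs\xi>1)$ is bounded on all of $(0,u_0]$. So \eqref{eq:H2} holds for every $s$, with $\Gamma$ independent of $s$.

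The same asymptotic formula shows that $\varphi$ is regularly varying at $0$ with index $p$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $u_1\in(0,u_0]$ such that $\varphi(\lambda u)\le2\lambda^{p/2}\varphi(u)$ for $\lambda\le1$ and $u\le u_1$. For $u_1\le u\le u_0$, we use $\varphi(\lambda u)\le(u_0/u_1)^2\varphi(\lambda u_1)$ and $\varphi(u_1)\le\varphi(u)$. So \eqref{eq:H1} holds with $\alpha=p/2$, and Theorem \ref{th:main} applies with a constant $\Lambda$. The Euclidean bound follows from \eqref{eq:main}, \eqref{eq:quantile} and \eqref{eq:l2}.

(b), (c) Here $\varphi(u)\le u^2$, so $\|\vx\|\le2\|\vx\|_2$. Together with \eqref{eq:l2}, this shows that the two norms are equivalent. For $u\le u_0$ we have $\varphi(\lambda u)\le\lambda^2u^2\le4u_0^2\lambda^2\varphi(u)$. So \eqref{eq:H1} holds with $\alpha=2$ once $\Gamma\ge4u_0^2$. Let $C_2$ be the constant $C_\alpha$ of Theorem \ref{th:main} for $\alpha=2$.

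If $\varphi(u)\ge1/s$, then $u\ge s^{-1/2}$. Hence \eqref{eq:H2} holds if $\Gamma\ge C_\xi\log^2(2s)$ in case (b), and if $\Gamma\ge C_\xi s^{\epsilon/2}$ in case (c). We need this for $s=\Gamma^{C_2}k$. In case (b), it holds when $\Gamma$ is a sufficiently large constant multiple of $\log^2(2k)$. In case (c) with $\epsilon\le1/C_2$, we have $s^{\epsilon/2}\le\Gamma^{1/2}k^{\epsilon/2}$. So it holds when $\Gamma$ is a sufficiently large constant multiple of $k^\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
We may assume that $d>16k$. There is a family $\mathcal S$ of at least $(d/(4k))^{k/2}$ subsets of $\{1,\ldots,d\}$, each of size $k$, any two of which share fewer than $k/2$ elements \cite[Lemma 10.12]{FR}. For $S\in\mathcal S$, let $\vx^S$ equal $\varphi^{-1}(1/(4k))$ on $S$ and $0$ elsewhere. Then $\|\vx^S\|=1$. Distinct members of $\mathcal S$ have a symmetric difference of more than $k$ elements, so $\dist(\vx^S,\vx^{S'})\ge1$.

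Lemma \ref{le:gauge} does not use \eqref{eq:H2}, so we may apply it here. Let $t:=(8\Lambda\Gamma)^{1/\alpha}$. Call $S$ \emph{tame} if $\abs{\innerp{\va_i,\vx^S}}>t$ for at most $m/\Lambda$ indices $i$. By Lemma \ref{le:gauge}(i) and Markov's inequality, each $S$ is tame with probability at least $7/8$. Hence, with probability at least $3/4$, at least half of the sets in $\mathcal S$ are tame. Fix measurement vectors for which this holds and for which $\D$ exists.

Let $\epsilon>0$. For tame $S$, round the entries of $\A(\vx^S)$ that are at most $t^2$ down to multiples of $\epsilon$, and replace the other entries by $0$. The result has the form $\A(\vx^S)+\vw$ with $\|\vw\|_{[1/\Lambda]}\le\epsilon$. If two distinct tame sets give the same result, then $1\le\dist(\vx^S,\vx^{S'})\lesssim\Lambda\epsilon$. This is impossible for a suitable $\epsilon$ that depends only on $\alpha$, $\Gamma$ and $\Lambda$. Therefore
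\[
(1+t^2/\epsilon)^m\ge\abs{\mathcal S}/2\ge(d/(16k))^{k/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:reduction}}

We split each Gaussian entry into $r$ independent copies of $\xi$ whose normalized sum is close to it. The discrepancy is then treated as noise.

\begin{lem}\label{le:couple}
Let $\xi$ and $q$ be as in Theorem \ref{th:reduction}, and let $\epsilon_1>0$. There are an integer $r$ and a randomized procedure with the following property. Given a standard Gaussian $g\in\FF$, it outputs $\xi_1,\ldots,\xi_r$ whose unconditional law is that of independent copies of $\xi$, and
\[
\Big\|g-r^{-1/2}\sum_{l=1}^r\xi_l\Big\|_{L^{2q}}\le\epsilon_1 .
\]
The expected number of operations and draws of $\xi$ depends only on $\epsilon_1$ and the law of $\xi$.
\end{lem}

\begin{proof}
Let $S_r$ be the sum of $r$ independent copies of $\xi$, divided by $\sqrt r$. By symmetry, $\E\xi=0$, and also $\E\xi^2=0$ if $\FF=\C$. So $S_r$ converges in law to $g$. A direct computation gives $\E\abs{S_r}^{2q}\to\E\abs g^{2q}$. Hence the variables $\abs{S_r}^{2q}$ are uniformly integrable. So there is $\gamma>0$ such that
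\[
\|(\abs g+\abs{S_r})\mathbf 1_\Omega\|_{L^{2q}}\le\epsilon_1/2
\]
for every $r$, every coupling of $g$ and $S_r$, and every event $\Omega$ with $\PP(\Omega)\le\gamma$.

Choose an interval (a square if $\FF=\C$) that contains $g$ with probability at least $1-\gamma/2$. Divide it into finitely many intervals (squares) of diameter at most $\epsilon_1/2$. Together with the complement, these cells form a finite partition of $\FF$. For large $r$, the laws of the cells that contain $g$ and $S_r$ are within $\gamma/2$ in total variation. Fix such an $r$ and a maximal coupling of these two finite distributions.

Given $g$, select a cell according to this coupling. Then draw $r$-tuples of independent copies of $\xi$ until the normalized sum falls in the selected cell, and output the last tuple. The selected cell has the law of the cell of $S_r$, so the output has the product law. The expected number of tuples drawn is at most the number of cells. Outside an event of probability at most $\gamma$, the normalized sum and $g$ lie in the same bounded cell. This proves the estimate.
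\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
Let $\vg_1,\ldots,\vg_m\in\FF^d$ be the Gaussian measurement vectors, and let $b_i=\abs{\innerp{\vg_i,\vx_0}}^2$. Apply Lemma \ref{le:couple}, with some $\epsilon_1\le1$, independently to each entry $g_{ij}$. This produces numbers $\xi_{ijl}$, $1\le l\le r$. The vectors $\va_i:=(\xi_{ijl})_{j,l}\in\FF^{rd}$ have independent entries distributed as $\xi$.

Define an isometry $U:\FF^d\to\FF^{rd}$ by $(U\vx)_{jl}:=x_j/\sqrt r$. Then $U\vx_0$ is an $rk$-sparse unit vector. Put $\vs_i:=U^*\va_i$, so that $s_{ij}=r^{-1/2}\sum_l\xi_{ijl}$ and $\innerp{\va_i,U\vx_0}=\innerp{\vs_i,\vx_0}$. Thus $\vb=\A(U\vx_0)+\vw$, where
\[
\abs{w_i}\le\abs{\innerp{\vg_i-\vs_i,\vx_0}}\,\abs{\innerp{\vg_i+\vs_i,\vx_0}} .
\]
If a vector $\ve$ has independent, identically distributed, centered entries, then expanding the second or fourth power gives $\|\innerp{\ve,\vx_0}\|_{L^{2q}}\le2\|e_1\|_{L^{2q}}$. We apply this to $\vg_i\pm\vs_i$. By the Cauchy--Schwarz inequality, $\E\abs{w_i}^q\le(C\epsilon_1)^q$. Choose $\epsilon_1$ so that this is at most $\epsilon^{q+1}$. Markov's inequality then gives $\|\vw\|_q\le\epsilon m^{1/q}$ with probability at least $1-\epsilon$.

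Run $\D$ on the vectors $\va_i$ and the data $\vb$, and let $\widehat\vx$ be its output. With probability at least $P_0-\epsilon$, we have $\dist_2(\widehat\vx,U\vx_0)\le\theta$. Since $U^*$ is a contraction and $U^*U$ is the identity, $\dist_2(U^*\widehat\vx,\vx_0)\le\theta$. The algorithm returns $U^*\widehat\vx$.
\end{proof}

\end{document}
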